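\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{tm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\proj}{\mathbb P}
\newcommand{\com}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\M}{\overline{M}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\rarr}{\rightarrow}
\newcommand{\bpf}{\noindent {\em Proof.} }
\newcommand{\epf}{\qed \vspace{+10pt}}

\begin{document}

\title{The disconnectedness of the moduli space of maps to varieties without vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\pagestyle{plain}
\setcounter{section}{-1}
\section{Introduction}

Let $X$ be a nonsingular, irreducible, complex projective variety of dimension $d\geq 1$, and let $\beta\in H_2(X,\Z)$. Denote by $\M_{g,n}(X,\beta)$ the coarse moduli space of stable maps $\mu:C\rarr X$ of class $\beta$ from connected, $n$-pointed, nodal curves of arithmetic genus $g$ (see [FP]).

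Kim and Pandharipande proved that all these spaces are connected when $X$ is a homogeneous space $\mathbf{G}/\mathbf{P}$ [KP]. Their proof, like Hartshorne's for the Hilbert scheme [Har], depends on a group action. In genus 0, connectedness holds for many targets with no continuous symmetry. The spaces $\M_{0,0}(X,\beta)$ are even irreducible for general hypersurfaces of degree at most $d-1$ in $\proj^{d+1}$ [HRS], [RY], and for all nonsingular cubics of dimension at least 4 [CS]. We prove that connectedness in every genus forces the target to have symmetries. The empty space is counted as connected.

\begin{tm}
\label{conv}
Let $d\geq 4$. If $\M_{g,n}(X,\beta)$ is connected for all $g$, $n$, and $\beta$, then
$$H^1(X,\OO_X)=0 \quad \text{and} \quad H^0(X,T_X)\neq 0.$$
\end{tm}

\noindent In particular, $\Aut^0(X)$ is then a nontrivial linear algebraic group, and $X$ is birationally ruled. Together with [KP], Theorem \ref{conv} decides the question for complete intersections.

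\begin{cor}
\label{ci}
Let $X$ be a nonsingular complete intersection of dimension $d\geq 4$ in projective space. The spaces $\M_{g,n}(X,\beta)$ are all connected if and only if $X$ is a linear space or a quadric.
\end{cor}

In the absence of vector fields, there are exponentially many components throughout a range of genera and degrees.

\begin{tm}
\label{many}
Let $d\geq 4$, and suppose $H^1(X,\OO_X)=H^0(X,T_X)=0$. There exist a class $\beta_0$ and a constant $c$ such that $\M_{g,n}(X,m\beta_0)$ has at least $2^m$ connected components for all large $m$, all $g\geq cm$, and all $n$.
\end{tm}

\noindent Theorem \ref{many} applies, for example, to every nonsingular cubic hypersurface of dimension at least 4. Disconnected spaces of maps are familiar for special targets, starting with the lines on a cubic surface. Here nothing is assumed about the curves on $X$, and $X$ may be Fano of large index. In the opposite direction, Koll\'ar and Tian show that stable maps with algebraically equivalent images become deformation equivalent after further curves are attached [KT].

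\bigskip

Theorem \ref{many} is deduced from an existence result. Call an unpointed stable map {\em rigid} if it is unramified, has no nontrivial automorphisms, and all its first order deformations are induced by vector fields on $X$. The $\Aut^0(X)$-orbit of a rigid map is open in the moduli space. If $H^0(X,T_X)=0$, a rigid map is an isolated reduced point.

\begin{tm}
\label{rigid}
Let $d\geq 4$, and suppose $H^1(X,\OO_X)=0$. There exist a class $\beta_0$ and a constant $c$ such that, for all large $m$, there are at least $2^m$ non-isomorphic rigid maps to $X$ of class $m\beta_0$ and of a common genus $g\leq cm$.
\end{tm}

\noindent The bound $d\geq 4$ in Theorem \ref{rigid} is sharp. For a Fano threefold, every component of the moduli space has dimension at least $\int_\beta c_1(T_X)$, so rigid maps have bounded degree. Our rigid maps have reducible domains, and several components may have the same image. They do not address the question of Harris and Morrison on rigid nonsingular curves in projective space [HM].

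\bigskip

The connectedness theorem of [KP] holds more generally for the spaces $\M_{\tau,n}(X,\beta_\tau)$ attached to stable modular graphs $\tau$ in [BM]. For these spaces, no restriction on the dimension is needed.

\begin{tm}
\label{graphs}
If $\M_{\tau,n}(X,\beta_\tau)$ is connected for all $\tau$ and $\beta_\tau$, then $H^1(X,\OO_X)=0$ and $H^0(X,T_X)\neq 0$.
\end{tm}

\noindent The conclusions of Theorems \ref{conv} and \ref{graphs} cannot be improved to homogeneity, as an example at the end of the paper shows. We do not know whether Theorem \ref{conv} holds for surfaces and threefolds.

\bigskip

The rigid maps are glued from linear sections of a high degree embedding of $X$. The sections have large genus, which prevents the nodes from being smoothed. Deformations of the map are therefore governed by an incidence problem in projective space. The constructions of von Staudt make configurations with rational coordinates rigid up to projective transformations. A few more incidences, expressed by the vanishing of the Chow form, remove the transformations which do not preserve $X$.

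The main difficulty is that a rigid configuration cannot be moved into general position. We use Hilbert's irreducibility theorem to find coordinates in which {\em every} rational linear section of dimension 0 or 1 behaves like a general one, while the required incidences still occur. The use of von Staudt's constructions in deformation theory is familiar from Mn\"ev's theorem and Vakil's work on singularities of moduli spaces [V]. Those results are local and hold up to smooth factors, so they do not detect connected components.

\section{Linear sections}
\label{linsec}

In Sections \ref{linsec}--\ref{rigsec}, we assume $d\geq 2$ and $H^1(X,\OO_X)=0$. Let $L$ be a sufficiently high power of an ample line bundle on $X$. Let
$$V=H^0(X,L), \qquad N=\dim V, \qquad \delta=\int_X c_1(L)^d .$$
Projective spaces are spaces of lines, so $X\subset \proj(V^*)$. As the power grows, $N\rarr\infty$ and $\delta/N\rarr d!$. We may therefore assume that $N$ is large compared to $d$, and that
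\begin{equation}
\label{degree}
\delta\geq 23N \quad \text{if } d\geq 4.
\end{equation}
For a subspace $W\subset V$, let $X_W\subset X$ be the zero scheme of $W$. If $s\in V$ vanishes at $x$ and $\eta\in T_xX$, the derivative $\partial_\eta s\in L_x$ is well-defined.

\begin{lm}
\label{kos}
Let $W,Z\subset V$ have dimensions $d-1$ and $d$.
\begin{enumerate}
\item[(i)] If $X_W$ is a curve, then $X_W$ is connected and $H^0(X_W,L)=V/W$.
\item[(ii)] If $X_Z$ is finite, then $Z$ is the kernel of $V\rarr H^0(X_Z,L)$.
\end{enumerate}
\end{lm}

\bpf Both schemes have Koszul resolutions. The claims follow from $H^1(X,\OO_X)=0$ and the Kodaira vanishing $H^i(X,L^{-j})=0$ for $i<d$ and $j>0$.
\epf

A subspace $W\subset V$ of dimension $d-1$ is {\em regular} if $X_W$ is a nonsingular curve. These curves have a common class $\beta_0$ and a common genus $g_0$. The rule $\eta\mapsto (w\mapsto \partial_\eta w)$ identifies the normal bundle of $X_W$ with $W^*\otimes L|_{X_W}$. By Lemma \ref{kos},
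\begin{equation}
\label{normal}
H^0(X_W,N_{X_W/X})=\Hom(W,V/W).
\end{equation}

A subspace $Z\subset V$ of dimension $d$ is {\em regular} if:
\begin{enumerate}
\item[(a)] $X_Z$ consists of $\delta$ reduced points.
\item[(b)] Any $N-d$ points of $X_Z$ impose independent conditions on $V$.
\item[(c)] In case $d\geq 4$, any $9N$ points of $X_Z$ impose independent conditions on $H^0(X,K_X\otimes L^2)$.
\end{enumerate}
By (b), an element of $V$ vanishing at $N-d$ points of $X_Z$ lies in $Z$.

\begin{lm}
\label{open}
The regular subspaces of dimension $d-1$, and those of dimension $d$, form nonempty open subsets of their Grassmannians.
\end{lm}

\bpf The conditions are open. Bertini's theorem gives the claim in dimension $d-1$, and gives (a) for general $Z$. The monodromy group of the hyperplane sections of an irreducible complex curve is the full symmetric group [ACGH, III.1]. Hence, for each $k$, the variety of pairs consisting of a subspace $Z$ satisfying (a) and $k$ distinct ordered points of $X_Z$ is irreducible. It therefore suffices to find {\em some} points of $X_Z$ satisfying (b), and some satisfying (c). For (b), use Lemma \ref{kos}.

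Let $d\geq 4$. By the Koszul resolution, the sections of $K_X\otimes L^2$ vanishing on $X_Z$ form a space of dimension at most
$$\sum_{j=1}^d \binom dj\, h^{j-1}(X,K_X\otimes L^{2-j}).$$
The terms with $j\geq 3$ are zero by Serre duality and Serre vanishing. The number of conditions imposed by $X_Z$ is thus at least
$$h^0(K_X\otimes L^2)-d\, h^0(K_X\otimes L)-\binom d2 h^1(K_X)=(2^d-d+o(1))\,N.$$
Since $2^d-d\geq 12$, the number exceeds $9N$.
\epf

\section{The choice of coordinates}
\label{coord}

Let $\Gr$ be the Grassmannian of subspaces $H\subset V$ of dimension $d+1$. The subspaces with $X_H\neq\emptyset$ form an irreducible hypersurface. Its reduced equation is the Chow form
$$F\in R=H^0(\Gr,\OO(\delta)),$$
which determines $X$ (see [GKZ, Chapter 3]). For $\xi\in \End(V)$, define $F_\xi\in R$ by
$$F\big((1+\epsilon\xi)h_0\wedge\cdots\wedge(1+\epsilon\xi)h_d\big)=(F+\epsilon F_\xi)(h_0\wedge\cdots\wedge h_d), \qquad \epsilon^2=0.$$
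Let $T_F\subset R$ be the space of all $F_\xi$. It contains $F$, and $T_F/\com F$ is the tangent space to the $\GL(V)$-orbit $O\subset\proj(R)$ of $[F]$. The points of $O$ correspond to the projective translates of $X$. Let $a=\dim O$.

\begin{lm}
\label{chow}
Let $\xi\in\End(V)$.
\begin{enumerate}
\item[(i)] Let $H\in \Gr$, $x\in X_H$, and $\eta\in T_xX$. If $(\xi h)(x)=\partial_\eta h$ for all $h\in H$, then $F_\xi(H)=0$.
\item[(ii)] If $F_\xi\in\com F$, there is a vector field $\nu$ on $X$ such that $(\xi s)(x)=\partial_{\nu(x)}s$ whenever $s\in V$ vanishes at $x\in X$.
\end{enumerate}
\end{lm}

\bpf In (i), the space $(1+\epsilon\xi)H$ vanishes at the $\com[\epsilon]$-point $x-\epsilon\eta$ of $X$. The pair is a $\com[\epsilon]$-point of the incidence scheme in $\Gr\times X$. This scheme is a Grassmann bundle over $X$, so it is reduced and $F$ vanishes on it. In (ii), the group $\exp(t\xi)$ fixes $[F]$. Its transpose therefore preserves $X$, and generates $\nu$.
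\epf

Given a basis of $V$, a subspace is {\em rational} if it is spanned by vectors with coordinates in $\Q$.

\begin{pr}
\label{basis}
There is a basis of $V$ with the following properties.
\begin{enumerate}
\item[(i)] Every rational subspace of dimension $d-1$ or $d$ is regular.
\item[(ii)] There are rational subspaces $H_1,\ldots,H_a\in\Gr$ with $X_{H_j}\neq\emptyset$ such that the only elements of $T_F$ vanishing at all the $H_j$ are the multiples of $F$.
\end{enumerate}
\end{pr}

The plan is to prescribe the $H_j$ and to solve for a translate of $X$. If the solutions are Galois conjugate, a rational subspace which is irregular for one solution is irregular for all. The next Lemma will exclude this. Let
$$r=d(N-d)+1.$$
Then $r$ exceeds the dimensions of both Grassmannians of Lemma \ref{open}, while
$$\dim \Gr-r=N-2d-2\geq 1.$$

\begin{lm}
\label{trans}
Let $X_1,\ldots,X_r$ be general translates of $X$, with Chow forms $F_1,\ldots,F_r$.
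\begin{enumerate}
\item[(i)] Every subspace of dimension $d-1$ or $d$ is regular for some $X_i$.
\item[(ii)] The scheme $Y=\{F_1=\cdots=F_r=0\}\subset\Gr$ is reduced and irreducible of codimension $r$.
\item[(iii)] For each $i$, the restriction $T_{F_i}/\com F_i\rarr H^0(Y,\OO(\delta))$ is injective.
\end{enumerate}
\end{lm}

\bpf By Kleiman's theorem [Kl], $r$ general translates of a proper closed subset of a Grassmannian of dimension less than $r$ have no common point. With Lemma \ref{open}, this proves (i). By the same theorem, $Y$ has pure codimension $r$ and is generically reduced. As a complete intersection, $Y$ is then reduced.

We prove irreducibility by adding one translate at a time. Suppose $Y'\subset\Gr$ is irreducible and is cut out by at most $r-1$ Chow forms. The variety
$$A=\{(H,y)\ |\ H\in Y',\ 0\neq y\in V^*,\ y|_H=0\}$$
is irreducible, and its image $B\subset \proj(V^*)$ is closed. Let $E\subset V^*$ have dimension $d$. The subspaces $H$ annihilated by some nonzero element of $E$ form a Schubert variety of dimension $\dim\Gr-2\geq r-1$, which must meet $Y'$. So $B$ meets every $\proj(E)$, and $\dim B\geq N-d$.

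We now use a join, as in Deligne's proof of the Fulton--Hansen theorem (see [FL]). Let $\widehat X\subset V^*\setminus 0$ be the cone over $X$. The image of
$$A\times \widehat X\rarr \proj(V^*\oplus V^*), \qquad (H,y,x)\mapsto [y:x],$$
has dimension $\dim B+d+1>N$. By Bertini's irreducibility theorem [Laz, Theorem 3.3.1], the preimage of a general linear space of codimension $N$ is irreducible. Such a linear space is the graph $\{y=\gamma x\}$ of a general $\gamma\in\GL(V^*)$. Its preimage maps onto the intersection of $Y'$ with the Chow hypersurface of $\gamma X$. The intersection is therefore irreducible, and (ii) follows.

Line bundles on $\Gr$ have no intermediate cohomology. By the Koszul resolution, the elements of $R$ vanishing on $Y$ are the linear combinations of $F_1,\ldots,F_r$. The representation $R$ of $\GL(V)$ is irreducible, so it is spanned by the orbit of $F$. Also,
$$\dim R\geq \binom N{d+1}\geq N^2+r\geq \dim T_{F_i}+r .$$
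Hence, for general translates, the forms $F_j$ with $j\neq i$ are linearly independent modulo $T_{F_i}$. This proves (iii).
\epf

We require the following form of Hilbert's irreducibility theorem.

\begin{lm}
\label{hilb}
Let $k$ be a finitely generated extension of $\Q$, and let $I$ be an integral $k$-variety with an \'etale morphism to $\mathbb{A}^b_k$. The points of $\Q^b$ over which the fiber is the spectrum of a field are Zariski dense.
\end{lm}

\bpf Write $k$ as a finite extension of a purely transcendental field $\Q(u)$, where $u$ is a finite set of variables. Let $z$ denote the coordinates of $\mathbb{A}^b$. The function field of $I$ is generated over $\Q(u,z)$ by a root of an irreducible polynomial $f\in\Q[u,z,y]$. For $z_0\in\Q^b$ outside a proper closed set, the fiber is the spectrum of $\Q(u)[y]/(f(u,z_0,y))$ and is nonempty. By Hilbert's theorem [Lan, Chapter 9], $f(u,z_0,y)$ is irreducible in $\Q[u,y]$ for a Zariski dense set of $z_0$.
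\epf

\noindent{\em Proof of Proposition \ref{basis}.}
Fix any basis of $V$. It suffices to find a translate of $X$ satisfying (i) and (ii) in this basis. Let $k\subset\com$ be a finitely generated field over which $X\subset\proj(V^*)$ is defined. Then $O$ is defined over $k$.

Consider the subscheme of $O\times \Gr^a$ of tuples $([F'],H_1,\ldots,H_a)$ with $F'(H_j)=0$ for all $j$. It is geometrically irreducible, being the image of $\GL(V)\times\{F=0\}^a$. Let $I$ be the open subscheme on which evaluation at $H_1,\ldots,H_a$ is injective on $T_{F'}/\com F'$. By the Jacobian criterion, the projection
$$\rho: I\rarr \Gr^a$$
is \'etale.

Choose $F_1,\ldots,F_r$ as in Lemma \ref{trans}, and let $H_1,\ldots,H_a$ be general points of $Y$. By parts (ii) and (iii) of the Lemma, these points impose independent conditions on each of the $a$-dimensional spaces $T_{F_i}/\com F_i$. So $[F_1],\ldots,[F_r]$ lie in a single fiber of $\rho$. In particular, $I$ is nonempty, and hence integral.

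Since Grassmannians are complete, property (i) of Lemma \ref{trans} is an open condition on $r$-tuples of translates. It defines a nonempty open subset of the $r$-fold fiber product of $I_\com$ over $\Gr^a$. The image $\mathcal{U}\subset \Gr^a$ of this subset is nonempty and open, since $\rho$ is \'etale.

Apply Lemma \ref{hilb} over a standard affine chart of $\Gr^a$. We obtain a rational point $(H_1,\ldots,H_a)\in\mathcal{U}$ whose fiber is the spectrum of a finite field extension of $k$. The complex points of the fiber are permuted transitively by $\Aut(\com/k)$. Let $X'$ be the translate corresponding to one of them. By the definition of $I$, property (ii) holds for $X'$.

The automorphisms of $\com$ fix every rational subspace and respect the definition of regularity. A rational subspace which is irregular for $X'$ would thus be irregular for every translate in the fiber. This contradicts the definition of $\mathcal U$, so (i) holds.
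\epf

From now on, we fix a basis $e_1,\ldots,e_N$ and subspaces $H_1,\ldots,H_a$ as in Proposition \ref{basis}.

\section{Rigid configurations}
\label{config}

The results of this section are pure linear algebra. Points and lines of $\proj(V)$ are viewed as subspaces of $V$ of dimensions 1 and 2. An element $\xi\in\End(V)$ {\em induces} an element of $\Hom(W,V/W)$ for every subspace $W$.

\begin{lm}
\label{staudt}
Every finite set of rational points of $\proj(V)$ is contained in a finite set $\Sigma$ of rational points which spans $V$ and has the following property. Let $\theta_p\in\Hom(p,V/p)$ be given for all $p\in\Sigma$. Suppose that for each line $\ell$ joining two points of $\Sigma$, there is $\theta_\ell\in\Hom(\ell,V/\ell)$ with
\begin{equation}
\label{coll}
\theta_\ell|_p\equiv\theta_p \pmod \ell \qquad \text{for all } p\in\Sigma \text{ on } \ell.
\end{equation}
Then all the $\theta_p$ are induced by a single $\xi\in\End(V)$.
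\end{lm}

\bpf Start from the points $e_i$ and $e_1+e_j$, where $j>1$. Allow the following step: adjoin the common point of two distinct meeting lines, each of which joins two points already obtained. We claim every rational point is reached in finitely many steps.

In the plane $\langle e_1,e_i,e_j\rangle$, the first step yields $e_1+e_i+e_j$. Von Staudt's constructions of sums and products then yield all rational points of the plane. If a rational vector $v$ has at least three nonzero coordinates, including those of $e_i$ and $e_j$, let $v_i$ and $v_j$ be obtained by deleting the respective coordinate. Then $v$ is the intersection of the distinct lines $\langle v_i,e_i\rangle$ and $\langle v_j,e_j\rangle$. The claim follows by induction on the number of nonzero coordinates.

Let $\Sigma$ consist of the starting points and all points used to reach the given set. After subtracting an element of $\End(V)$, we may assume $\theta$ vanishes at each $e_i$. By (\ref{coll}), $\theta$ then sends $e_1+e_j$ to the class of a multiple of $e_j$. After subtracting a diagonal matrix, $\theta$ vanishes at all the starting points. If $\theta$ vanishes at two points of $\ell$, then $\theta_p$ takes values in $\ell/p$ for every $p\in\Sigma$ on $\ell$. If $p$ lies on two such lines, then $\theta_p=0$. Hence $\theta$ vanishes on $\Sigma$.
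\epf

Fix a set $\Sigma$ as in Lemma \ref{staudt} which contains a basis of each $H_j$. Let $\WW$ be the set of subspaces of dimension $d-1$ spanned by points of $\Sigma$. For the rest of the section, let $d\geq 3$.

Two subspaces $W,W'\in \WW$ are {\em adjacent} if $\dim(W+W')=d$. In this case, $\phi\in\Hom(W,V/W)$ and $\phi'\in\Hom(W',V/W')$ are {\em compatible} if
$$\phi(u)\equiv\phi'(u) \pmod{W+W'} \qquad \text{for all } u\in W\cap W'.$$

\begin{lm}
\label{flex}
The set $\WW$ is connected under adjacency. A family $(\phi_W)_{W\in\WW}$ which is compatible on all adjacent pairs is induced by a single $\xi\in\End(V)$.
\end{lm}

\bpf Every $W\in\WW$ is a coordinate subspace for some basis contained in $\Sigma$. Any two such bases are connected by exchanges of one element at a time, and a common element may be kept throughout. The connectedness of $\WW$ follows.

Fix $p=\langle s\rangle\in\Sigma$ and a basis $B\subset\Sigma$ containing $p$. Consider the coordinate subspaces $W\in\WW$ containing $p$. For $q\in B$ not in $W$, the $q$-coordinate of $\phi_W(s)$ is defined. By compatibility, it is unchanged when one generator of $W$ is exchanged for another element of $B\setminus\{q\}$. So it is independent of $W$. These coordinates define $\theta_{p,B}\in\Hom(p,V/p)$ with
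$$\theta_{p,B}\equiv\phi_W|_p \pmod W$$
for all coordinate subspaces $W\supset p$. If $B$ and $B'$ differ by one exchange, their common coordinate subspaces $W\supset p$ have intersection $p$. Hence $\theta_p=\theta_{p,B}$ is independent of $B$, and the congruence holds for all $W\in\WW$ containing $p$.

Let $\ell$ join $p,q\in\Sigma$, and define $\theta_\ell$ by extending $\theta_p$ and $\theta_q$ linearly. Let $p'\in\Sigma$ lie on $\ell$. Both $\theta_\ell|_{p'}$ and $\theta_{p'}$ agree with $\phi_W$ modulo $W$, for every $W\in\WW$ containing $\ell$. These subspaces $W$ have intersection $\ell$, so (\ref{coll}) holds. By Lemma \ref{staudt}, the $\theta_p$ are induced by some $\xi$. As each $W$ is spanned by points of $\Sigma$, so are the $\phi_W$.
\epf

A curve $X_W$ will only be able to carry a limited number of nodes. We therefore replace the adjacency graph of $\WW$ by a graph of small valence, in which the subspaces are repeated.

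\begin{pr}
\label{graph}
For all large $m$, there is a connected graph $\Gamma$ with $m$ vertices, without loops or multiple edges, and with vertex labels $W_v\in\WW$, satisfying:
\begin{enumerate}
\item[(i)] There are $a$ pairwise disjoint {\em special} edges. The ends $v,v'$ of the $j$-th satisfy $W_v+W_{v'}=H_j$.
\item[(ii)] The remaining edges, called {\em ordinary}, join vertices with adjacent labels.
\item[(iii)] Each vertex lies on at most $9$ edges, and on at least $4$ ordinary edges.
\item[(iv)] A family $\phi_v\in\Hom(W_v,V/W_v)$ which is compatible along all ordinary edges is induced by a single $\xi\in\End(V)$.
\end{enumerate}
\end{pr}

\bpf Let $U\subset V$ have dimension $d-3$, and let $p_1,\ldots,p_4$ be points independent modulo $U$. Call the set of six subspaces $U+p_i+p_j$ a {\em tetrahedron}. Each member is adjacent to exactly four others, its {\em neighbors}. We will use the following fact.
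\begin{enumerate}
\item[$(*)$] For a member $W$, at most one element of $\Hom(W,V/W)$ is compatible with given elements at the four neighbors.
\end{enumerate}
Indeed, let $W=U+p_1+p_2$. The difference of two such elements maps $U+p_1$ into both $(W+p_3)/W$ and $(W+p_4)/W$. It thus vanishes on $U+p_1$, and likewise on $U+p_2$.

Since $\Sigma$ spans $V$, every $W\in\WW$ belongs to a tetrahedron contained in $\WW$. For each tetrahedron $T\subset\WW$, build a graph, the {\em tower} of $T$, with floors $0,1,\ldots,h$. Each floor has six vertices labelled by the members of $T$. On floor 0, join each vertex to its four neighbors. For $i\geq 1$, join each vertex on floor $i$ to its four neighbors on floor $i-1$. The tower is connected, with valences between 4 and 8.

Now add further edges. For each pair of distinct tetrahedra $T,T'$ and each adjacent pair $W\in T$, $W'\in T'$, join a vertex labelled $W$ in the tower of $T$ to a vertex labelled $W'$ in the tower of $T'$. Each $H_j$ is a sum of two members of $\WW$, since $\Sigma$ contains a basis of $H_j$ and $2(d-1)\geq d+1$. Join two vertices with these labels by a special edge. For large $h$, all the added edges can be chosen pairwise disjoint. Finally, any larger number of vertices is attained by continuing one tower upward, one vertex at a time. The graph is connected by Lemma \ref{flex}, and (i)--(iii) hold.

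Let $(\phi_v)$ be as in (iv). Write $\phi_{T,W}$ for the values on floor 0 of the tower of $T$. They are compatible with each other. By $(*)$ and induction, every floor of the tower carries the same values. If $W$ belongs to both $T$ and $T'$, then $\phi_{T,W}$ and $\phi_{T',W}$ are compatible with the values at the four neighbors of $W$ in $T'$. They are equal by $(*)$. So $\phi_v$ depends only on $W_v$, and the resulting family is compatible on all adjacent pairs. Lemma \ref{flex} completes the proof.
\epf

\section{Rigid maps}
\label{rigsec}

Let $\mu:C\rarr X$ be an unramified map from a nodal curve. The kernel of $\mu^*\Omega_X\rarr\Omega_C$ is locally free. Its dual is the normal bundle $N_\mu$, and $H^0(C,N_\mu)$ is the space of first order deformations of the stable map (see [GHS]).

We recall the behavior of $N_\mu$ at a node. In suitable analytic coordinates at the image point $x$, the map identifies $C$ locally with
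$$z_1z_2=z_3=\cdots=z_d=0.$$
A local section of $N_\mu$ assigns functions $f,f_3,\ldots,f_d$ on $C$ to these equations. Along the $z_1$-axis it is the normal field
$$\frac{f}{z_1}\,\frac{\partial}{\partial z_2}+\sum_{i\geq 3}f_i\,\frac{\partial}{\partial z_i},$$
and symmetrically along the $z_2$-axis. The two fields have at most simple poles at the node. If they are regular, then their values at the node are the images of a single vector $\eta\in T_xX$.

\bigskip

\noindent{\em Proof of Theorem \ref{rigid}.}
Let $d\geq 4$, and let $\Gamma$ be the graph of Proposition \ref{graph}. For each vertex $v$, let $C_v$ be a copy of $X_{W_v}$. For an ordinary edge $e$ with ends $v,v'$, let $Z_e=W_v+W_{v'}$. By Proposition \ref{basis}, all the $W_v$ and $Z_e$ are regular. Single out one ordinary edge $e_0$.

\medskip

{\em The nodes.} We will choose a finite set $S_e\subset X$ for each edge. For the $j$-th special edge, $S_e$ is one point $x_j\in X_{H_j}$. For an ordinary edge, $S_e$ is a subset of $X_{Z_e}$ with $N-d$ points, or with $N-d+1$ points if $e=e_0$. We require:
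\begin{enumerate}
\item[$(**)$] For each vertex $v$, the sets $S_e$ of the edges at $v$ are pairwise disjoint, and their union $S_v$ imposes independent conditions on $H^0(X,K_X\otimes L^2)$.
\end{enumerate}
Note that $|S_v|\leq 9(N-d)+1<9N$.

Begin with the special edges. They are disjoint, and each $x_j$ lies in $X_Z$ for a regular subspace $Z\subset H_j$ of dimension $d$. So $(**)$ holds for these points. Choose the remaining points one at a time, in a fixed order of the edges.

Suppose a point is to be added to $S_e$, and $k<9N$ points have already been chosen at an end $v$ of $e$. We must avoid the common zeros of the sections of $K_X\otimes L^2$ vanishing at these $k$ points. By condition (c), any $k+1$ points of $X_{Z_e}$ impose independent conditions. So at most $k$ points of $X_{Z_e}$ are excluded by $v$. The two ends together exclude fewer than $18N$ points. By (\ref{degree}), at least $5N$ choices remain at every step.

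\medskip

{\em The map.} For each edge $e$ with ends $v,v'$ and each $x\in S_e$, glue $x\in C_v$ to $x\in C_{v'}$. By $(**)$, the result is a connected nodal curve $C$. Let $\mu:C\rarr X$ be the map which is the inclusion on each $C_v$. It has class $m\beta_0$. Its genus does not depend on the choice of the points, and is at most $cm$ for $c=g_0+5N$.

For the ends $v,v'$ of any edge, the scheme $X_{W_v}\cap X_{W_{v'}}$ is contained in $X_Z$ for a regular subspace $Z$ of dimension $d$. It is therefore reduced. So the two branches at each node have distinct tangent lines in $X$, and $\mu$ is unramified.

The ends of $e_0$ give the only pair of components meeting in $N-d+1$ nodes. These two components have different images, so an automorphism of $\mu$ preserves both. An automorphism which preserves a component is the identity on it, and so preserves all components meeting it. Hence $\mu$ has no nontrivial automorphisms.

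\medskip

{\em The deformations.} Let $\sigma\in H^0(C,N_\mu)$. Its restriction to $C_v$ is a section of $W_v^*\otimes L|_{C_v}(S_v)$. By adjunction,
$$K_{C_v}\otimes L^{-1}=(K_X\otimes L^{d-2})|_{C_v}.$$
Multiply the sections in $(**)$ by a section of $L^{d-4}$ with no zero on $S_v$. We see that $S_v$ imposes independent conditions on $H^0(C_v,K_{C_v}\otimes L^{-1})$. By Riemann--Roch,
$$H^0(C_v,L(S_v))=H^0(C_v,L).$$
So $\sigma$ restricts to a regular normal field on every $C_v$. By (\ref{normal}), the field is an element $\phi_v\in\Hom(W_v,V/W_v)$.

Let $x\in S_e$, where $e$ has ends $v,v'$. By the local description of $N_\mu$, there is $\eta\in T_xX$ with
\begin{equation}
\label{match}
\phi_v(w)(x)=\partial_\eta w, \qquad \phi_{v'}(w')(x)=\partial_\eta w'
\end{equation}
for all $w\in W_v$ and $w'\in W_{v'}$.

If $e$ is ordinary and $u\in W_v\cap W_{v'}$, then $\phi_v(u)-\phi_{v'}(u)\in V/Z_e$ vanishes on $S_e$. By condition (b), it is zero. Hence the $\phi_v$ are compatible along all ordinary edges. By Proposition \ref{graph}, they are induced by a single $\xi\in\End(V)$.

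For the $j$-th special edge, (\ref{match}) now states that $(\xi h)(x_j)=\partial_\eta h$ for all $h\in H_j$. By Lemma \ref{chow}(i), $F_\xi(H_j)=0$. As this holds for every $j$, Proposition \ref{basis} gives $F_\xi\in\com F$. The vector field $\nu$ of Lemma \ref{chow}(ii) induces the normal field $\phi_v$ on each $C_v$. Since $N_\mu$ is locally free and $C$ is reduced, $\nu$ induces $\sigma$. Therefore $\mu$ is rigid.

\medskip

{\em The count.} There are at least $m$ ordinary edges, and $(5N)^k/k!\geq 5^k$ for $k\leq N$. So at least $5^{(N-d)m}$ systems $(S_e)$ satisfy $(**)$. Two systems give isomorphic maps only if they differ by an automorphism of $\Gamma$. A connected graph with $m$ vertices of valence at most 9 has at most $m\,(9!)^m$ automorphisms. Since $N$ is large, $5^{N-d}\geq 4\cdot 9!$. The number of isomorphism classes is then at least $4^m/m\geq 2^m$.
\epf

\section{Connectedness}
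\label{connsec}

We first show that a rigid map gives rise to connected components in every larger genus. The proof uses the uniqueness of reduced limits of finite maps, as in the work of Alexeev and Knutson [AK].

\begin{lm}
\label{ghost}
Suppose $H^0(X,T_X)=0$. Let $\mu:C\rarr X$ be a rigid map of class $\beta$ and genus at most $g$. Let $M_\mu\subset\M_{g,0}(X,\beta)$ be the set of maps of the form $\mu\circ\pi$, where $\pi:C'\rarr C$ is surjective with connected fibers. Then $M_\mu$ is a nonempty union of connected components. Non-isomorphic rigid maps give disjoint sets.
\end{lm}

\bpf A point of $M_\mu$ is obtained by attaching, if necessary, a contracted curve of the missing genus to $C$. A nodal curve is seminormal, so $\pi_*\OO_{C'}=\OO_C$ for every $\pi$ as above. Hence $\mu$ is recovered from the Stein factorization of $\mu\circ\pi$. This proves the last claim.

Let $h:\mathcal{C}\rarr X\times S$ be a family of stable maps over a nonsingular connected curve $S$, with $[h_0]\in M_\mu$ for some $0\in S$. It suffices to show that $[h_s]\in M_\mu$ for all $s$. Let
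$$\mathcal{C}\rarr\mathcal{D}\rarr X\times S$$
be the Stein factorization. The scheme $\mathcal{D}$ is flat over $S$. If $t$ is a local parameter at $s$, then $h_*\OO_{\mathcal{C}}/t\,h_*\OO_{\mathcal{C}}$ injects into $(h_s)_*\OO_{\mathcal{C}_s}$. So all the fibers $\mathcal{D}_s$ are reduced.

For $s=0$, the injection defines a finite morphism $C\rarr\mathcal{D}_0$ over $X$. It is bijective, since the points of both curves are the connected components of the fibers of $h_0$. It is unramified, since $\mu$ is. It is therefore a closed immersion, and hence an isomorphism. So $\mathcal{D}$ is a family of stable maps near $0$, with central fiber $\mu$. As $[\mu]$ is an isolated reduced point without automorphisms, $\mathcal{D}$ and $C\times S$ are isomorphic over $X\times S^0$ for a nonempty open set $S^0\subset S$.

A scheme finite over $X\times S$, and flat over $S$ with reduced fibers, is the integral closure of $X\times S$ in its part over $S^0$. Indeed, if $f$ is regular and $f/t^k$ is integral with $k\geq 1$, then $f$ is nilpotent modulo $t$, and so is divisible by $t$. Hence $\mathcal{D}\cong C\times S$ over $X\times S$. Every $h_s$ thus factors through a surjection to $C$ with connected fibers.
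\epf

\noindent{\em Proof of Theorem \ref{many}.}
For $n=0$, combine Theorem \ref{rigid} and Lemma \ref{ghost}. The general case follows since the morphism forgetting the markings is surjective.
\epf

Irregular targets are handled by a topological argument, valid in every dimension.

\begin{lm}
\label{irreg}
If $H^1(X,\OO_X)\neq 0$, the number of connected components of $\M_{g,0}(X,\beta)$ is unbounded as $g$ and $\beta$ vary.
\end{lm}

\bpf Let $p$ be a prime. Since $b_1(X)\geq 2$, there is a connected \'etale Galois cover $X'\rarr X$ with group $(\Z/p)^2$. It has $p+1$ intermediate covers $X_i\rarr X$ of degree $p$, and $X_i\times_XX_j=X'$ for $i\neq j$. Composition with $X_i\rarr X$ defines a proper \'etale morphism between the stacks of stable maps. So the property of lifting to $X_i$ is constant on each connected component of $\M_{g,0}(X,\beta)$.

Let $D\subset X$ be a nonsingular curve which is a complete intersection of ample divisors. Its preimages $D_i\subset X_i$ and $D'\subset X'$ are connected. The maps $D_i\rarr X$ have the same genus and class. The map $D_i\rarr X$ lifts to $X_i$. It does not lift to $X_j$ for $j\neq i$, since $D_i\times_XX_j=D'$ is connected. Hence there are at least $p+1$ components.
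\epf

Theorem \ref{conv} follows from Lemma \ref{irreg} and Theorem \ref{many}. A nonsingular complete intersection of dimension at least 2 has no nonzero vector fields unless it is a linear space or a quadric (see [Be]). Linear spaces and quadrics are homogeneous, so Corollary \ref{ci} follows from Theorem \ref{conv} and [KP].

\bigskip

The stack of maps attached to a modular graph $\tau$ is the fiber product, over the evaluation maps at the edges, of the stacks of stable maps attached to the vertices [BM]. The nodes prescribed by $\tau$ cannot be smoothed, so the bound on the valence is no longer needed.

\bigskip

\noindent{\em Proof of Theorem \ref{graphs}.}
Graphs with one vertex are allowed, so $H^1(X,\OO_X)=0$ by Lemma \ref{irreg}. If $d=1$, then $X=\proj^1$. Let $d\geq 2$, and suppose $H^0(X,T_X)=0$. We will find a disconnected space.

Let $\WW$ be as in Section \ref{config}; for $d=2$, we have $\WW=\Sigma$. Let $P\subset X$ be the finite set of points lying on at least two of the curves $X_W$, for $W\in\WW$. Define $\tau$ as follows:
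\begin{enumerate}
\item[(i)] Each $W\in\WW$ gives a vertex of genus $g_0$ and class $\beta_0$.
\item[(ii)] Each $x\in P$ gives a vertex of genus 0 and class 0, with one marking.
\item[(iii)] The vertices $W$ and $x$ are joined if $x\in X_W$.
\end{enumerate}
The graph is connected and stable. Forgetting the contracted curves of (ii) maps $\M_{\tau,n}(X,\beta_\tau)$ onto a space $M$. A point of $M$ consists of points $y_x\in X$ for $x\in P$ and, for each $W$, a stable map with markings indexed by $P\cap X_W$ which sends the marking $x$ to $y_x$. The curves $X_W$ and the points $y_x=x$ define a point $o\in M$.

A tangent vector at $o$ consists of $\phi_W\in\Hom(W,V/W)$ and $\eta_x\in T_xX$ satisfying
\begin{equation}
\label{pts}
\phi_W(w)(x)=\partial_{\eta_x}w \qquad \text{for } w\in W,\ x\in P\cap X_W .
\end{equation}
If $Z$ has dimension $d$ and is spanned by points of $\Sigma$, then $X_Z$ is reduced and contained in $P$. For $d\geq 3$, equation (\ref{pts}) and Lemma \ref{kos}(ii) show that the $\phi_W$ are compatible on adjacent pairs. For $d=2$, they give condition (\ref{coll}), since the right side of (\ref{pts}) is linear in $w\in Z$. By Lemma \ref{flex} or Lemma \ref{staudt}, the $\phi_W$ are induced by a single $\xi$.

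Each $H_j$ is spanned by members of $\WW$, and $X_{H_j}\subset P$. So (\ref{pts}) and Lemma \ref{chow}(i) give $F_\xi(H_j)=0$ for all $j$. By Proposition \ref{basis} and Lemma \ref{chow}(ii), the $\phi_W$ come from a vector field, and hence vanish. Each $\eta_x$ is then tangent to two of the curves $X_W$. Their intersection is reduced, so $\eta_x=0$. Thus $o$ is an isolated point of $M$.

The space $M$ has other points. Fix a nonsingular linear section $D$ of dimension 1 and a point $y\in D$. For each $W$, take $D$ with a contracted rational curve attached at $y$ and carrying all the markings. Set $y_x=y$ for all $x$. Hence $M$ is disconnected, and so is $\M_{\tau,n}(X,\beta_\tau)$.
\epf

Finally, connectedness does not force homogeneity. Let $X$ be the blow-up of $\proj^d$ at a point, where $d\geq 2$. A Borel subgroup fixing the point acts on $X$ with exactly two invariant irreducible curves: a line $P_1$ in the exceptional divisor, and the strict transform $P_2$ of a line. They have independent classes and meet in one node. By the Borel fixed point theorem, every connected component of $\M_{\tau,n}(X,\beta_\tau)$ contains a map to $P_1\cup P_2$. Each $P_i$ minus the node is an affine line, and the affine groups of the two lines act on $P_1\cup P_2$. The argument of [KP, Sections 2 and 3] applies to this action. After a general translation, a map flows to the stabilization of a map which contracts the original domain to the node and has copies of $P_1$ and $P_2$ attached. These limits lie in the image of a product of moduli spaces of stable curves. So all the spaces $\M_{\tau,n}(X,\beta_\tau)$ are connected.

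\end{document}
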